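\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{\sc Theorem}[section]
\newtheorem{lemma}[teo]{\sc Lemma}
\newtheorem{proposition}[teo]{\sc Proposition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\WW}{\mathcal{W}}

\title[Weak asymptotics for Nikishin systems]{A short proof of the weak asymptotics for Nikishin systems with a discrete component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aptekarev, L\'opez Lagomasino and Mart\'inez-Finkelshtein described the contracted zero distribution of the multiple orthogonal polynomials of a Nikishin system generated by a weight on $\R_+$ and a discrete measure on $\R_-$. We give a short proof of their theorem, in which the equilibrium conditions are obtained directly from the orthogonality relations. The proof needs neither of the two conditions that they impose on the equilibrium measure. One of these is a moment condition whose removal was left as an open problem; we show that it cannot hold under their other hypotheses.

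Bibliography: 17 titles.
\end{abstract}

\maketitle

{\it A.M.S. Subject Classification.} Primary: 42C05, 31A15; Secondary: 41A21.

\section{Introduction}

The systems of measures defined by E.~M.~Nikishin in 1980 \cite{Nik} are a basic model in the theory of multiple orthogonal polynomials. With two generators the construction is as follows. Given positive measures $\sigma_1,\sigma_2$ on disjoint real intervals, put
\[
s_1=\sigma_1,\qquad ds_2(x)=\left(\int\frac{d\sigma_2(t)}{x-t}\right)d\sigma_1(x),
\]
and let $P_n$ be the monic polynomial of degree $2n$ such that
\[
\int x^\nu P_n(x)\,ds_j(x)=0,\qquad \nu=0,\dots,n-1,\quad j=1,2 .
\]
The function of the second kind $\int (z-x)^{-1}P_n(x)\,d\sigma_1(x)$ has $n$ zeros on the second interval. Let $P_{n,2}$ be the monic polynomial with these zeros. By an observation that goes back to A.~A.~Gonchar, $P_n$ and $P_{n,2}$ are ordinary orthogonal polynomials with respect to measures that vary with $n$. This places them within the theory of vector equilibrium problems of Gonchar and E.~A.~Rakhmanov \cite{GR81}. For regular measures on compact intervals their zero distribution was found in \cite{GRS}.

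In some applications, such as non-intersecting squared Bessel paths \cite{KMW} and V.~N.~Sorokin's generalized Pollaczek polynomials \cite{Sor}, both supports are unbounded and $\sigma_2$ is discrete. Discreteness puts an upper constraint on the limit measure, as Rakhmanov showed in the scalar case \cite{Rak96} (see also \cite{DS}, \cite{KV}). A general theorem for such systems was obtained by A.~I.~Aptekarev, G.~L\'opez Lagomasino and A.~Mart\'inez-Finkelshtein \cite{ALM}. Their proof applies the theorem of \cite{GR84} to the first polynomial. For the second it follows \cite{DS}: it computes the $n$-th root asymptotics of the norm and identifies the limit measure through a max-min property. The constrained measure has unbounded support, so this requires a new principle of domination and a uniqueness theorem based on Nevanlinna representations. The uniqueness theorem uses a moment condition on the equilibrium measure, and the elimination of that condition is posed in \cite{ALM} as an open problem.

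We prove the theorem without computing the asymptotics of any norm. If $u<v$ are zeros of a polynomial $S$ orthogonal with respect to a positive measure $\tau$, then
\begin{equation}\label{two}
\int \frac{S^2(x)}{(x-u)(x-v)}\,d\tau(x)=0 ,
\end{equation}
and the integrand is nonnegative outside $(u,v)$. Hence the weighted square of $S$ cannot be exponentially larger at another point than it is near two of its zeros. In the limit this is the equilibrium condition. The argument compares two bounded neighborhoods, so it does not matter whether the support is bounded, and it treats both polynomials at once. Comparison with a monomial shows that no mass escapes to infinity. The moment condition is never used.

Several ingredients are borrowed. Testing orthogonality against the polynomial with some zeros deleted is the method of H.~Stahl \cite{Sta} and of Gonchar and Rakhmanov \cite{GR87}. Its use for real varying weights in \cite[Section 2.4]{Rak18} is the closest precedent for Lemma~\ref{main}(a). The estimate at a mass point free of zeros in Lemma~\ref{free}(b) is a form of one used in \cite{DS} and \cite[Section 6]{ALM}. Potentials normalized at infinity are used as in \cite{HK} and \cite{ALM}. Our contribution is to apply the deletion argument to the constrained, unbounded component, and to add the estimates at infinity and at the origin. No result of \cite{ALM} is assumed.

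Section 2 contains the statements. Section 3 gives an example and shows that the moment condition of \cite{ALM} is never met. Section 4 treats scalar orthogonal polynomials, Section 5 the equilibrium problem, and Section 6 the zero distribution. The proof of the main result, Theorem~\ref{weak}, consists of Section 4, Lemma~\ref{unique} and Section 6. Results of \cite{ALM} are numbered as in its arXiv version.

\section{Statement of the main results}

Write $\R_+=[0,+\infty)$ and $\R_-=(-\infty,0]$. The generators are a positive measure $d\sigma_1=\sigma_1'(x)\,dx$ on $\R_+$ with finite moments, and
\[
\sigma_2=\sum_{k\ge1}\beta_k\delta_{t_k},\qquad 0>t_k\searrow-\infty,\qquad \beta_k>0,\qquad \sum_{k\ge1}\frac{\beta_k}{|t_k|}<\infty .
\]
Fix numbers $d_n\ge1$ with $d_n^{1/n}\to1$, and put
\[
Q_n(x)=\frac{P_n(d_nx)}{d_n^{2n}},\qquad Q_{n,2}(t)=\frac{P_{n,2}(d_nt)}{d_n^{n}},\qquad
\sigma_{2,n}=\sum_{k\ge1}\beta_k\delta_{\xi_{k,n}},
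\]
where $\xi_{k,n}=t_k/d_n$. We call the $\xi_{k,n}$ \emph{nodes}. By the standard algebraic properties of Nikishin systems \cite{GRS}, \cite{FL}, the polynomial $Q_n$ has $2n$ simple zeros in $(0,+\infty)$, the polynomial $Q_{n,2}$ has $n$ simple zeros in $(-\infty,0)$, and
\begin{align}
&\int x^\nu\,\frac{Q_n(x)}{Q_{n,2}(x)}\,\sigma_1'(d_nx)\,dx=0, && 0\le\nu<2n,\label{orth1}\\
&\int t^\nu\,\frac{Q_{n,2}(t)}{Q_n(t)}\int\frac{Q_n^2(x)}{Q_{n,2}(x)}\,\frac{\sigma_1'(d_nx)\,dx}{x-t}\,d\sigma_{2,n}(t)=0, && 0\le \nu<n.\label{orth2}
\end{align}
Nothing else about these polynomials will be used.

For finite positive measures $\mu,\nu$ on $\R$, let $|\mu|$ be the total mass and
\[
U^\mu(x)=\int\log\frac1{|x-y|}\,d\mu(y),\quad I(\mu,\nu)=\int U^\mu d\nu,\quad L(\mu)=\int\log(1+|y|)\,d\mu(y).
\]
Put $I(\mu)=I(\mu,\mu)$. We use the positivity of the logarithmic energy in the following form (\cite[Theorem 2.5]{CKL}; see also \cite[Section 3.1]{HK}). If $L$ and $I$ are finite for both $\mu$ and $\nu$, then $\log|x-y|$ is integrable with respect to $\mu\times\nu$. If in addition $|\mu|=|\nu|$, then
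\begin{equation}\label{pos}
I(\mu-\nu)\ge0,\quad\text{with equality only for }\mu=\nu .
\end{equation}

Throughout the paper the constraint $\sigma$ and the external field $\varphi$ are as follows.
\begin{itemize}
\item $\sigma$ is a positive Borel measure with $\supp\sigma=\R_-$ and $|\sigma|>1$, and $U^{\sigma|_K}$ is continuous on $\C$ for each compact $K$. In particular, $\sigma$ is locally finite and has no atoms.
\item $\varphi$ is continuous on $\R_+$, and $\varphi(x)-4\log x\to+\infty$ as $x\to+\infty$.
\end{itemize}
Let $\MM(\sigma)$ be the set of pairs $\vec\mu=(\mu_1,\mu_2)$ of positive measures on $\R_+$ and $\R_-$, respectively, with $|\mu_1|=2$, $|\mu_2|=1$ and $\mu_2\le\sigma$. Let $\MM^*(\sigma)$ be the subset where $L(\mu_j)$ and $I(\mu_j)$ are finite for $j=1,2$. On this subset define
\[
J_\varphi(\vec\mu)=2\Big(I(\mu_1)-I(\mu_1,\mu_2)+I(\mu_2)+\int\varphi\,d\mu_1\Big),
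\]
\[
W_1^{\vec\mu}=2U^{\mu_1}-U^{\mu_2}+\varphi,\qquad W_2^{\vec\mu}=2U^{\mu_2}-U^{\mu_1}.
\]
The equilibrium problem is described by \cite[Theorem 2.1]{ALM}, which we restate and will reprove.

\begin{teo}\label{equil}
Each of the following conditions is satisfied by exactly one $\vec\lambda\in\MM^*(\sigma)$, the same for all three.
\begin{itemize}
\item[$(A)$] $\vec\lambda$ minimizes $J_\varphi$ on $\MM^*(\sigma)$.
\item[$(B)$] $\int W_1^{\vec\lambda}\,d(\nu_1-\lambda_1)+\int W_2^{\vec\lambda}\,d(\nu_2-\lambda_2)\ge0$ for all $\vec\nu\in\MM^*(\sigma)$.
\item[$(C)$] For some constants $w_1,w_2$,
\[
\begin{array}{ll}
W_1^{\vec\lambda}\ge w_1\ \text{ on }\R_+, & W_1^{\vec\lambda}=w_1\ \text{ on }\supp\lambda_1,\\[1mm]
W_2^{\vec\lambda}\le w_2\ \text{ on }\supp\lambda_2=\R_-,\quad & W_2^{\vec\lambda}=w_2\ \text{ on }\supp(\sigma-\lambda_2).
\end{array}
\]
\end{itemize}
The constants are unique, the potentials $U^{\lambda_j}$ are continuous on $\C$, and $\supp\lambda_1$ is compact. This support is connected if $x\varphi'(x)$ increases, and it contains $0$ if $\varphi$ increases. Finally, $w_2=0$ provided that
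\begin{equation}\label{extra}
L(\sigma)=\infty,\qquad \lim_{\delta\to0}\ \limsup_{x\to-\infty}\int_{x-\delta}^{x+\delta}\log\frac1{|x-y|}\,d\sigma(y)=0 .
\end{equation}
\end{teo}

The generators are linked to $\sigma$ and $\varphi$ by four assumptions.
\begin{itemize}
\item[(i)] For each compact $K\subset(-\infty,0)$ there is $\rho_K>0$ such that, for all $n$, distinct nodes in $K$ are at least $\rho_K/n$ apart.
\item[(ii)] For each such $K$, $\ \liminf_n\big(\min\{\beta_k:\xi_{k,n}\in K\}\big)^{1/n}\ge1$.
\item[(iii)] $\frac1n\sum_k f(\xi_{k,n})\to\int f\,d\sigma$ for each continuous $f$ on $\R_-$ with compact support.
\item[(iv)] For some $\alpha<1$, $\ \frac1n\log(x^\alpha\sigma_1'(d_nx))\to-\varphi(x)$ uniformly on compact subsets of $\R_+$, and
\[
\liminf_{n\to\infty,\ x\to+\infty}\frac{-\log(x^\alpha\sigma_1'(d_nx))}{4n\log x}>1 .
\]
\end{itemize}
Let $\nu_P$ be the zero counting measure of a polynomial $P$, normalized to have mass $1$.

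\begin{teo}\label{weak}
Assume {\rm(i)--(iv)}, and let $\vec\lambda$ be as in Theorem~\ref{equil}. Then
\[
\lim_n\nu_{Q_n}=\lambda_1/2,\qquad \lim_n\nu_{Q_{n,2}}=\lambda_2
\]
weakly, that is, against all bounded continuous functions.
\end{teo}

This contains \cite[Theorem 2.2]{ALM}. The conditions labelled (i)--(iv) there imply ours. They also require separation of the nodes up to the origin, and they include \eqref{extra}. In addition, it is assumed there that\footnote{The last inequality is printed as $\lambda>1/2$. Corollary 4.6 of \cite{ALM} shows that the exponent is meant.}
\begin{equation}\label{int}
0\notin\supp(\sigma-\lambda_2),\qquad \int|y|^\gamma\,d\lambda_2(y)<\infty\quad\text{for some }\gamma>1/2 .
\end{equation}

\section{An example and the moment condition}

This section is not used in the proofs.

\subsection{Multiple Pollaczek polynomials}
The main example of \cite{ALM}, taken from \cite{Sor}, is
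\[
\sigma_1'(x)=\frac1{\sinh(\pi\sqrt x/2)},\qquad t_k=-(2k-1)^2,\qquad \beta_k=\frac4\pi,\qquad d_n=4n^2 .
\]
Here $|\xi_{k+1,n}-\xi_{k,n}|\ge2\sqrt{|\xi_{k,n}|}/n$, and $[-T,0]$ contains $n\sqrt T+O(1)$ nodes. So (i)--(iii) hold with $d\sigma=dt/(2\sqrt{|t|})$. With $s=\pi n\sqrt x$ we have
\[
e^{-s}\le \pi n\sqrt x\,\sigma_1'(d_nx)=\frac{s}{\sinh s}\le(1+2s)e^{-s},
\]
which gives (iv) with $\alpha=1/2$ and $\varphi(x)=\pi\sqrt x$. Thus Theorem~\ref{weak} applies. The first nodes are only $O(n^{-2})$ apart, which is why we impose (i) only away from the origin.

\subsection{The moment condition}
It is noted in \cite{ALM} that the examples given there violate the moment condition in \eqref{int}. In fact it always fails under \eqref{extra}, so it has to be removed before the theorem can be applied.

\begin{proposition}
If $w_2=0$, then $\int|y|^{1/2}\,d\lambda_2(y)=\infty$.
\end{proposition}

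{\bf Proof.} For $v>0$, the Poisson formula for the half-plane gives
\[
\int_\R\log|u^2+y|\,\frac{v\,du}{\pi(u^2+v^2)}=
\begin{cases}2\log(v+\sqrt y\,),& y\ge0,\\ \log(v^2+|y|),& y\le0.\end{cases}
\]
Integrate the inequality $W_2^{\vec\lambda}(-u^2)\le0$ against this kernel. Since $|\lambda_1|=2$ and $|\lambda_2|=1$, we obtain
\[
\int v\log\Big(1+\frac{\sqrt y}{v}\Big)\,d\lambda_1(y)\le\int v\log\Big(1+\frac{|y|}{v^2}\Big)\,d\lambda_2(y).
\]
As $v\to\infty$ the left side tends to $\int\sqrt y\,d\lambda_1>0$. The integrand on the right tends to $0$ and is at most $|y|^{1/2}$. By dominated convergence, $|y|^{1/2}$ cannot be $\lambda_2$-integrable. \hfill$\Box$

\section{Scalar case}

\subsection{Normalized potentials}
For a finite positive measure $\mu$ on $\R$ put
\[
V^\mu(x)=\int\log\frac{1+|y|}{|x-y|}\,d\mu(y)\ \ge\ -|\mu|\log(1+|x|).
\]
If $L(\mu)<\infty$, then $V^\mu=U^\mu+L(\mu)$. For $0<\delta\le1$, let $V_\delta^\mu$ be the same integral with $|x-y|$ replaced by $\max(|x-y|,\delta)$. Then
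\begin{equation}\label{trunc}
V^\mu(x)=V^\mu_\delta(x)+\int\log^+\frac{\delta}{|x-y|}\,d\mu(y).
\end{equation}
The truncated kernel is continuous and tends to $0$ as $|y|\to\infty$, locally uniformly in $x$. So $V_\delta^\mu$ is continuous, and it increases to $V^\mu$ as $\delta\to0$. The last term of \eqref{trunc} has integral $2\delta|\mu|$ over $x\in\R$. Hence $V^\mu$ is lower semicontinuous, locally integrable on $\R$, and continuous off $\supp\mu$.

\begin{lemma}\label{pot}
Let $\mu_n\to\mu$ vaguely on $\R$, with bounded masses.
\begin{itemize}
\item[(a)] $V_\delta^{\mu_n}\to V_\delta^\mu$ locally uniformly. If the $\mu_n$ are supported in a closed set $F$, then $V^{\mu_n}\to V^\mu$ locally uniformly off $F$.
\item[(b)] If $x_n\to x$, then $\liminf_n V^{\mu_n}(x_n)\ge V^\mu(x)$.
\item[(c)] $\int_BV^{\mu_n}dx\to\int_BV^\mu dx$ for each bounded interval $B$.
\item[(d)] $\limsup_{h\to0+}\frac1h\int_b^{b+h}V^\mu dx\le V^\mu(b)$ for each $b\in\R$.
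\item[(e)] If $\mu\le\sigma$, then $V^\mu$ is continuous on $\C$.
\end{itemize}
\end{lemma}

{\bf Proof.} The properties of the truncated kernel give (a). Then (b) and (c) follow from \eqref{trunc} by letting $\delta\to0$.

In (d) we may assume that $V^\mu(b)<\infty$. The mean value minus $V^\mu(b)$ equals $\int g((y-b)/h)\,d\mu(y)$, where $g(s)=\int_0^1\log\frac{|s|}{|u-s|}\,du$. The function $g$ is bounded above and tends to $0$ at infinity, and $\mu(\{b\})=0$. So Fatou's lemma applies.

For (e), let $K=[-R,0]$. The potentials of $\mu|_K$ and $(\sigma-\mu)|_K$ are lower semicontinuous and have a continuous sum, so both are continuous. The rest of $\mu$ contributes a function that is continuous for $|x|<R$. \hfill$\Box$

\subsection{Orthogonal polynomials with varying weights}\label{scalar}
Let $\Omega$ be $(0,+\infty)$ or $(-\infty,0)$, and let $n$ run through an increasing sequence of integers. Consider measures
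\[
d\tau_n=e^{-n\phi_n}\,dm_n\quad\text{on }\Omega ,
\]
where $\phi_n$ converges locally uniformly on $\Omega$ to a continuous function $\phi$. Here $m_n$ is Lebesgue measure if $\Omega=(0,+\infty)$. If $\Omega=(-\infty,0)$, then $m_n=\sigma_{2,n}$, and (i)--(iii) are assumed. Since
\begin{equation}\label{mass}
\int\frac{d\sigma_{2,n}(t)}{|t|}=d_n\sum_k\frac{\beta_k}{|t_k|}=e^{o(n)},
\end{equation}
in both cases $m_n(K)\le e^{o(n)}$ for each compact $K\subset\Omega$.

Let $N=cn$, with $c$ a fixed positive integer. Suppose that $\tau_n$ has infinite support and finite moments up to order $2N$, and let $S_n$ be its monic orthogonal polynomial of degree $N$. The zeros $z_j$ of $S_n$ are simple and lie in $\Omega$. Put
\[
\mu_n=\frac1n\sum_j\delta_{z_j},\qquad \widehat S_n(x)=\prod_j\frac{x-z_j}{1+|z_j|},\qquad\text{so that}\quad |\widehat S_n|=e^{-nV^{\mu_n}} .
\]
Assume that $\mu_n\to\mu$ vaguely on $\R$, and write $W=2V^\mu+\phi$. We call a point $b\in\Omega$ \emph{free} if
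\begin{equation}\label{lower}
\liminf_n\frac1n\log\int_B\widehat S_n^2\,d\tau_n\ge-W(b)
\end{equation}
for each compact interval $B\subset\Omega$ that has $b$ in its interior.

\begin{lemma}\label{free}
{\rm(a)} If $m_n$ is Lebesgue measure, every point of $\Omega$ is free.

{\rm(b)} If $m_n=\sigma_{2,n}$, then $\mu\le\sigma$, and every point of $\Omega\cap\supp(\sigma-\mu)$ is free.
\end{lemma}

{\bf Proof.} (a) For small $h>0$, Jensen's inequality and Lemma~\ref{pot}(c) give
\[
\frac1n\log\Big(\frac1h\int_b^{b+h}\widehat S_n^2\,d\tau_n\Big)\ge-\frac1h\int_b^{b+h}(2V^{\mu_n}+\phi_n)\,dx\ \longrightarrow\ -\frac1h\int_b^{b+h}W\,dx .
\]
Let $h\to0$ and use Lemma~\ref{pot}(d).

(b) By \eqref{two} there is a node between any two zeros. So an interval contains at most one more zero than it contains nodes. By (iii), $\mu\le\sigma$. In particular $\mu$ has no atoms, and $W$ is continuous on $\Omega$.

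Take $b\in\Omega\cap\supp(\sigma-\mu)$ and $B$ as in \eqref{lower}. Put $\rho=\rho_B$ and $\Delta=[b-\delta,b+\delta]$, with $\delta\le1$ so small that $[b-2\delta,b+2\delta]\subset B$. Since $\sigma(\Delta)>\mu(\Delta)$, the number of nodes in $\Delta$ minus the number of zeros in $\Delta$ tends to $+\infty$. The open intervals of radius $\rho/(2n)$ around these nodes are disjoint, and all but at most two lie in $\Delta$. So for large $n$ one of them, with center $\xi_n$, contains no zero.

Consider the $j$-th zero on either side of $\xi_n$, and suppose that it is within distance $\delta$ of $\xi_n$. At least $j-1$ nodes lie between it and $\xi_n$. Its distance from $\xi_n$ is therefore at least $\max(1/2,\,j-1)\rho/n\ge j\rho/(2n)$. By \eqref{trunc},
\[
V^{\mu_n}(\xi_n)-V_\delta^{\mu_n}(\xi_n)\le\frac2n\sum_{j\ge1}\log^+\frac{2n\delta}{j\rho}\le2\int_0^\infty\log^+\frac{2\delta}{\rho s}\,ds=\frac{4\delta}\rho .
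\]
Keep only the contribution of $\xi_n$ to the integral in \eqref{lower}. By (ii), Lemma~\ref{pot}(a) and $V^\mu_\delta\le V^\mu$, the left side of \eqref{lower} is at least $-\max_\Delta W-8\delta/\rho$. Let $\delta\to0$. \hfill$\Box$

\begin{lemma}\label{main}
Let $b$ be a free point.
\begin{itemize}
\item[(a)] $W(a)\le W(b)$ for all $a\in\Omega\cap\supp\mu$.
\item[(b)] If $W(b)<\infty$ and $\int x^{2N}d\tau_n\le C^n$ for some $C$ and all large $n$, then $|\mu|=c$ and $L(\mu)<\infty$.
\end{itemize}
\end{lemma}

{\bf Proof.} (a) Let $a\ne b$. Take disjoint compact intervals $A,B\subset\Omega$ with $a$ and $b$, respectively, in their interiors, and let $M$ be the diameter of $A\cup B$. For large $n$, $A$ contains two zeros $u,v$ of $S_n$. Write $\widehat S_n=(x-u)(x-v)T_n$. The polynomial $\widehat S_nT_n=(x-u)(x-v)T_n^2$ is nonnegative outside $A$, and its integral with respect to $\tau_n$ vanishes. Hence
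\[
\int_B\widehat S_n^2\,d\tau_n\le M^2\int_{\Omega\setminus A}\widehat S_nT_n\,d\tau_n=-M^2\int_A\widehat S_nT_n\,d\tau_n\le M^4\int_AT_n^2\,d\tau_n .
\]
We have $|T_n|\le e^{-nV^{\mu_n'}}$, where $\mu_n'=\mu_n-(\delta_u+\delta_v)/n$ also tends to $\mu$. By Lemma~\ref{pot}(b), the compactness of $A$ and $m_n(A)\le e^{o(n)}$,
\[
\limsup_n\frac1n\log\int_AT_n^2\,d\tau_n\le-\min_AW .
\]
Together with \eqref{lower} this gives $\min_AW\le W(b)$. Now shrink $A$ to $a$ and use the lower semicontinuity of $W$.

(b) Among monic polynomials of degree $N$, $S_n$ has the least norm in $L^2(\tau_n)$. So, for large $n$,
\[
e^{2nL(\mu_n)}e^{-n(W(b)+1)}\le e^{2nL(\mu_n)}\int\widehat S_n^2\,d\tau_n=\int S_n^2\,d\tau_n\le\int x^{2N}d\tau_n\le C^n .
\]
Thus $L(\mu_n)$ is bounded. It follows that $(\mu_n)$ is tight and that $L(\mu)<\infty$. \hfill$\Box$

\section{Proof of Theorem \ref{equil}}

\subsection{Uniqueness}
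For $\vec\mu\in\MM(\sigma)$ put $\WW_1=2V^{\mu_1}-V^{\mu_2}+\varphi$ and $\WW_2=2V^{\mu_2}-V^{\mu_1}$. We call $\vec\mu$ \emph{balanced} if $\mu_1(\{0\})=0$, both $L(\mu_j)$ are finite, and
\begin{align}
\WW_1(a)&\le\WW_1(b), && a\in\supp\mu_1\setminus\{0\},\quad b>0,\label{E1}\\
\WW_2(a)&\le\WW_2(b), && a\in\supp\mu_2\setminus\{0\},\quad b\in\supp(\sigma-\mu_2)\setminus\{0\}.\label{E2}
\end{align}

\begin{lemma}\label{unique}
A balanced pair belongs to $\MM^*(\sigma)$, satisfies $(B)$, and is the only minimizer of $J_\varphi$ on $\MM^*(\sigma)$.
\end{lemma}

{\bf Proof.} The function $W_j=W_j^{\vec\mu}$ differs from $\WW_j$ by a constant. The ranges of $a$ and $b$ in \eqref{E1} and \eqref{E2} are nonempty. Also, $W_1$ is finite almost everywhere on $(0,+\infty)$, and $W_2$ is finite on $(-\infty,0)$. So there are real numbers $w_1,w_2$ such that, away from the origin,
\begin{equation}\label{w}
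\begin{array}{ll}
W_1\le w_1\ \text{ on }\supp\mu_1,\quad & W_1\ge w_1\ \text{ on }\R_+,\\[1mm]
W_2\le w_2\ \text{ on }\supp\mu_2, & W_2\ge w_2\ \text{ on }\supp(\sigma-\mu_2).
\end{array}
\end{equation}
The potential $U^{\mu_2}$ is continuous, and it decreases on $\R_+$. Hence $2U^{\mu_1}+\varphi\le w_1+U^{\mu_2}(0)$ holds $\mu_1$-almost everywhere. Since $\varphi$ is bounded below and $U^{\mu_1}(x)\ge-2\log(1+x)-L(\mu_1)$, both $I(\mu_1)$ and $\int\varphi\,d\mu_1$ are finite. Next, $U^{\mu_2}$ is bounded on $[-1,0]$, and $2U^{\mu_2}\le w_2+U^{\mu_1}\le w_2$ on the rest of $\supp\mu_2$. So $I(\mu_2)$ is finite, and $\vec\mu\in\MM^*(\sigma)$.

Let $\vec\nu\in\MM^*(\sigma)$ and $\theta_j=\nu_j-\mu_j$. The measures $\theta_j$ have total mass $0$ and no atoms. By \eqref{w}, $\theta_j\ge0$ on the set where $W_j>w_j$, because $\mu_j$ vanishes there. Also $\theta_j\le0$ on the set where $W_j<w_j$: for $j=1$ this set is contained in $\{0\}$, and for $j=2$ we have $\mu_2=\sigma$ on it. Therefore
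\[
\int W_j\,d\theta_j=\int(W_j-w_j)\,d\theta_j\ge0 ,
\]
which gives $(B)$. Finally,
\begin{equation}\label{convex}
J_\varphi(\vec\nu)-J_\varphi(\vec\mu)=2\sum_{j=1}^2\int W_j\,d\theta_j+I(\theta_1)+I(\theta_2)+I(\theta_1-\theta_2).
\end{equation}
By \eqref{pos}, the right side is positive unless $\vec\nu=\vec\mu$. \hfill$\Box$

\medskip
Under (i)--(iv), Section 6 produces a balanced pair from the polynomials themselves. The rest of this section is needed only for the full statement of Theorem~\ref{equil}. It is a condensed form of the variational argument in \cite[Sections 4.2 and 5]{ALM}, with a direct proof of existence in place of the appeal to \cite{HK}.

\subsection{Existence of a balanced pair}
Let $G(x,y)=\log\frac{(1+|x|)(1+|y|)}{|x-y|}\ge0$. On $\MM(\sigma)$ define
\[
E(\vec\mu)=\sum_{j=1}^2\iint G\,d\mu_j\,d\mu_j+\int\big(\varphi(x)-4\log(1+x)-V^{\mu_2}(x)\big)\,d\mu_1(x).
\]
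For $x\ge0$ and $\delta>0$ we have
\[
0\le V^{\mu_2}(x)-V^{\mu_2}(x+\delta)\le\varepsilon(\delta):=\delta+\int_{-1}^0\log\Big(1+\frac\delta{|y|}\Big)\,d\sigma(y),
\]
and $\varepsilon(\delta)\to0$ as $\delta\to0$. Since $V^{\mu_2}(x+1)\le0$, it follows that $V^{\mu_2}\le\varepsilon(1)$ on $\R_+$. So $E$ is bounded below. If $V^{\mu_2}(x)$ is replaced by $V^{\mu_2}(x+\delta)$, then $E$ changes by at most $2\varepsilon(\delta)$, and it becomes a sum of integrals of lower semicontinuous kernels that are bounded below. Hence $E$ is weakly lower semicontinuous. Its sublevel sets are tight, because $\varphi(x)-4\log(1+x)\to+\infty$ and $G(x,y)\ge\log(1+R)$ for $x,y\le-R$. Also, $E$ is finite at some compactly supported pair. So $E$ has a minimizer $\vec\lambda$, and $\lambda_1$ has no atoms.

Suppose that \eqref{E1} ($j=1$) or \eqref{E2} ($j=2$) fails for $\vec\lambda$ at some $a,b$. Let $\theta_-$ be the normalized restriction of $\lambda_j$ to a small neighborhood of $a$. For $j=1$, let $\theta_+$ be normalized Lebesgue measure on a short interval $[b,b+h]$. For $j=2$, let $\theta_+$ be the normalized restriction of $\sigma-\lambda_2$ to a small neighborhood of $b$. By lower semicontinuity and Lemma~\ref{pot}(d),(e), we can arrange that $\theta=\theta_+-\theta_-$ satisfies $\int\WW_j\,d\theta<0$. For small $s>0$, adding $s\theta$ to $\lambda_j$ keeps the pair in $\MM(\sigma)$ and changes $E$ by $s\int\WW_j\,d\theta+s^2I(\theta)<0$. This contradiction proves \eqref{E1} and \eqref{E2}.

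Since $\WW_1(x)\ge\varphi(x)-4\log(1+x)-\varepsilon(1)\to+\infty$, \eqref{E1} shows that $\supp\lambda_1$ is compact. By \eqref{E2}, the function
\[
2\int G(x,y)\,d\lambda_2(y)=\WW_2(x)+V^{\lambda_1}(x)+2\log(1+|x|)
\]
is then bounded above on $\supp\lambda_2\cap(-\infty,-1]$. If this set is unbounded, let $x\to-\infty$ in it; Fatou's lemma gives $L(\lambda_2)<\infty$. Otherwise $L(\lambda_2)<\infty$ trivially. So $\vec\lambda$ is balanced.

\subsection{Properties of the solution}
By Lemma~\ref{unique}, $\vec\lambda$ satisfies $(B)$ and is the only solution of $(A)$. Any solution of $(B)$ integrates $\varphi$ (test with a compactly supported $\vec\nu$), so it solves $(A)$ by \eqref{convex}. Any solution of $(C)$ is balanced. It remains to verify $(C)$ and the last assertions for $\vec\lambda$.

Lemma~\ref{pot}(d) gives $W_1(0)\ge w_1$. If $0\in\supp\lambda_1$, then $0$ is not isolated in the support, and lower semicontinuity gives $W_1(0)\le w_1$. So the restriction of $U^{\lambda_1}$ to its compact support is continuous. By the continuity principle \cite[Theorem II.3.5]{ST}, $U^{\lambda_1}$ is continuous on $\C$. Thus $W_2$ is continuous, and \eqref{w} holds at the origin too.

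Regard $\log|x-y|$ as a function of $u=\log|x|$. Its second derivative is $-xy/(x-y)^2$. Hence $W_2$ is strictly convex in $u$ on any component of $(-\infty,0)\setminus\supp\lambda_2$. At an end of the component where $u$ is finite we have $W_2\le w_2$, and there is at least one such end. At an end where $u$ is infinite, $W_2$ has a finite limit. So $W_2<w_2$ inside the component. This contradicts \eqref{w}, because the component lies in $\supp(\sigma-\lambda_2)$. Therefore $\supp\lambda_2=\R_-$, and $(C)$ holds. It determines the constants.

Similarly, if $x\varphi'(x)$ increases, then $W_1$ is strictly convex in $u$ on any bounded gap of $\supp\lambda_1$. It would be less than $w_1$ there, so there are no such gaps. If $\varphi$ increases and $a=\min\supp\lambda_1>0$, then $W_1$ increases strictly on $[0,a]$, which contradicts $W_1(0)\ge w_1$.

Finally, assume \eqref{extra}. Since $L(\lambda_2)<\infty=L(\sigma)$, the set $\supp(\sigma-\lambda_2)$ is unbounded. So it suffices to show that
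\[
W_2(x)=\int\log\Big|1-\frac yx\Big|\,d(\lambda_1-2\lambda_2)(y)\to0,\qquad x\to-\infty .
\]
This is clear for the part involving $\lambda_1$. For $x\le-2$ and $0<\delta<1$,
\[
\Big|\log\Big|1-\frac yx\Big|\Big|\le\log(1+|y|)+\log\frac1{\min(|x-y|,\delta)} .
\]
So the integral against $\lambda_2$ over $|y-x|\ge\delta$ tends to $0$ by dominated convergence. The integral over $|y-x|<\delta$ is at most $o(1)$ plus the integral in \eqref{extra}. Letting $\delta\to0$ gives $w_2=0$. \hfill$\Box$

\section{Proof of Theorem \ref{weak}}

Every sequence of indices has a subsequence along which $2\nu_{Q_n}\to\mu_1$ and $\nu_{Q_{n,2}}\to\mu_2$ vaguely on $\R$. We show that $\vec\mu=(\mu_1,\mu_2)$ belongs to $\MM(\sigma)$ and is balanced. Then $\vec\mu=\vec\lambda$ by Lemma~\ref{unique}. Vague convergence without loss of mass is weak convergence, so the theorem follows.

Below, $n$ is large and belongs to the subsequence. The letter $C$ denotes constants independent of $n$, and $\widehat Q_n$, $\widehat Q_{n,2}$ are normalized as in Section~\ref{scalar}.

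\medskip
{\it The positive half-line.} By \eqref{orth1}, $Q_n$ is orthogonal with respect to
\[
d\tau_{n,1}(x)=\frac{\sigma_1'(d_nx)}{\widehat Q_{n,2}(x)}\,dx,\qquad x>0 .
\]
By (iv) and Lemma~\ref{pot}(a), Section~\ref{scalar} applies with $c=2$ and $\phi=\varphi-V^{\mu_2}$, that is, with $W=\WW_1$. Every $b>0$ is free, so Lemma~\ref{main}(a) gives \eqref{E1}. Since $\WW_1$ is finite at some point of $(1,2)$, we also have
\begin{equation}\label{low}
\int_1^2\widehat Q_n^2\,d\tau_{n,1}\ge C^{-n}.
\end{equation}
By (iv) there are $\varepsilon>0$ and $R>1$ such that $x^\alpha\sigma_1'(d_nx)$ is at most $C^n$ for $x\le R$ and at most $x^{-4(1+\varepsilon)n}$ for $x\ge R$. Moreover, $\widehat Q_{n,2}(x)\ge\min(1,x)^n$. Hence
\begin{equation}\label{up}
\int Q_n^2\,d\tau_{n,1}\le\int x^{4n}\,d\tau_{n,1}\le C^n .
\end{equation}
Lemma~\ref{main}(b) gives $|\mu_1|=2$ and $L(\mu_1)<\infty$.

\medskip
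{\it The negative half-line.} By \eqref{orth2}, $Q_{n,2}$ is orthogonal with respect to
\[
d\tau_{n,2}(t)=\frac{H_n(t)}{H_n(-1)}\,\frac{d\sigma_{2,n}(t)}{\widehat Q_n(t)},\qquad
H_n(t)=\int\frac{\widehat Q_n^2(x)}{x+|t|}\,d\tau_{n,1}(x),\qquad t<0 .
\]
The quotient $H_n(t)/H_n(-1)$ lies between $1$ and $1/|t|$. So Section~\ref{scalar} applies with $c=1$ and $\phi=-V^{\mu_1}$, that is, with $W=\WW_2$. Lemmas~\ref{free}(b) and \ref{main}(a) give $\mu_2\le\sigma$ and \eqref{E2}.

For $t<0$ we have $t^{2n}\le Q_n(t)=Q_n(-1)\widehat Q_n(t)$, and $Q_n(-1)\ge1$. By \eqref{up},
\[
\frac{t^{2n}H_n(t)}{\widehat Q_n(t)}\le\frac{Q_n(-1)}{|t|}\int\widehat Q_n^2\,d\tau_{n,1}\le\frac1{|t|}\int Q_n^2\,d\tau_{n,1}\le\frac{C^n}{|t|}.
\]
Also $H_n(-1)\ge C^{-n}$ by \eqref{low}. With \eqref{mass}, these bounds give $\int t^{2n}d\tau_{n,2}\le C^n$. Since $|\mu_2|\le1<|\sigma|$ and $\sigma$ has no atoms, there is a free point, and $\WW_2$ is finite there. Lemma~\ref{main}(b) gives $|\mu_2|=1$ and $L(\mu_2)<\infty$.

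\medskip
{\it The origin.} It remains to show that $\mu_1(\{0\})=0$. Suppose that $\mu_1(\{0\})>\kappa>0$, and put $\ell=\lfloor\kappa n\rfloor$. Choose $r\in(0,1)$ with $\sigma([-r,0])<\kappa$. Then $Q_{n,2}$ has fewer than $\ell$ zeros in $[-r,0]$, so
\[
\widehat Q_{n,2}(x)\ge x^{\ell-1}(r/2)^n,\qquad 0<x\le1 .
\]
Fix $\delta\in(0,1)$. For large $n$, $Q_n$ has at least $\ell$ zeros in $(0,\delta)$. Write $\widehat Q_n=p_nT_n$, where $p_n$ is monic of degree $\ell$ and has all its zeros in $(0,\delta)$. The polynomial $x^{\ell-1}T_n$ has degree $2n-1$, so
\[
\int p_nT_n^2\,x^{\ell-1}\,d\tau_{n,1}=0 .
\]
The integrand is nonnegative for $x\ge\delta$. On $[1,2]$ we have $0<p_n\le2x^{\ell-1}$. On $(0,\delta)$ we have $|p_n|\le\delta^\ell$ and $|T_n|\le1$. Therefore
\[
\int_1^2\widehat Q_n^2\,d\tau_{n,1}\le2\int_0^\delta|p_n|\,T_n^2\,x^{\ell-1}\,d\tau_{n,1}\le2\delta^\ell\Big(\frac2r\Big)^n\int_0^1\sigma_1'(d_nx)\,dx\le\delta^\ell C^n ,
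\]
where the last step uses (iv) with $\alpha<1$, and $C$ does not depend on $\delta$. For small $\delta$ this contradicts \eqref{low}. Thus $\vec\mu$ is balanced, and the proof is complete. \hfill$\Box$

\end{document}
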